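\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\wD}{\wideparen{D}}
\newcommand{\wN}{\wideparen{N}}

\begin{document}
\title[Extending connections by summing Laurent series]{Extending meromorphic connections by summing Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bitoun and Bode that a meromorphic connection on a smooth affinoid variety yields a coadmissible $\Dcap$-module by pushforward, provided that its $b$-functions have only roots of positive type. The proof writes down the inverse of the comparison map. We also give an elementary proof of their converse for the connection $x^\lambda$ on the punctured unit disk.
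\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field of characteristic zero, complete for a non-trivial nonarchimedean absolute value. Ardakov and Wadsley \cite{AW1}, \cite{AW2} introduced a sheaf $\Dcap$ of infinite order differential operators on smooth rigid analytic $K$-varieties, over which \emph{coadmissible} modules take the place of coherent ones.

Bitoun and Bode \cite{BB} found that the pushforward of an integrable connection along a Zariski open embedding need not be coadmissible, and gave a sufficient condition for it to be so. In this paper we give simpler proofs of their three theorems, which we number as they do. The first is the counterexample. The \emph{type} of a scalar is recalled in section 3.

\begin{theorem}\label{introzero}
Let $j:U\to X$ be the inclusion of the punctured unit disk in $X=\Sp K\langle x\rangle$, and let $\cM_\lambda=\cO_Ux^\lambda$ for $\lambda\in K$. If $\lambda$ has type zero, then the $\Dcap_X$-module $j_*\cM_\lambda$ is not coadmissible.
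\end{theorem}

For the main theorem, let $X=\Sp A$ be a smooth affinoid with free tangent sheaf, let $f\in A$, and let $j:U\to X$ be the inclusion of the locus $f\neq0$. Put $D=\cD(X)$. As in \cite[section 2.4]{BB}, a \emph{meromorphic connection} is a $D[f^{-1}]$-module $N$ which is generated over $A[f^{-1}]$ by finitely many elements $m_1,\dots,m_k$. We write $\cN$ for the associated sheaf and $\cM=\cN|_U$ for the resulting integrable connection on $U$. By \cite[Th\'eor\`eme 3.1.1]{MNM}, there are operators $P_i(s)\in D[s]$ and monic polynomials $b_i(s)\in K[s]$, the \emph{$b$-functions}, such that
\begin{equation}\label{bfun}
P_i(s)f^{-s}m_i=b_i(s)f^{-s-1}m_i\qquad(1\leq i\leq k).
\end{equation}
We use only that \eqref{bfun} holds in $N$ for all integers $s\geq0$.

\begin{theorem}\label{intromain}
Suppose that every root of every $b_i$ in $\overline K$ has positive type. Then the natural map
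\begin{equation*}
\theta:\Dcap(X)\otimes_DN\to\cM(U)
\end{equation*}
is an isomorphism, and $j_*\cM$ is a coadmissible $\Dcap_X$-module, isomorphic to $\Dcap_X\otimes_{\cD_X}\cN$.
\end{theorem}

\begin{theorem}\label{introdisk}
In the setting of Theorem \ref{introzero}, $j_*\cM_\lambda$ is coadmissible exactly when $\lambda$ has positive type.
\end{theorem}

Theorem \ref{intromain} has since been applied to local cohomology \cite{ABW}, to finite length \cite{Reichardt} and to Gauss--Manin connections \cite{BW}. The only earlier proof we know is the original one. It compares two topologies on $N$, defined by lattices in $D$ and in $D[f^{-1}]$, and shows that they agree. It then passes from global sections to sheaves by localizing modules over the Fr\'echet--Stein algebra $\Dcap(U)$. This uses accessible subdomains, a coadmissibility criterion based on the open mapping theorem, and a theory of completed tensor products of locally convex modules \cite[sections 2.3--2.5, Appendix A]{BB}.

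We instead invert $\theta$ by the formula
\begin{equation*}
\Big(\sum_{s\geq0}a_sf^{-s}\Big)m\ \longmapsto\ \sum_{s\geq0}a_s\otimes f^{-s}m\qquad(a_s\in A,\ m\in N).
\end{equation*}
The right hand side converges because \eqref{bfun} allows the elements $1\otimes f^{-s}m$ to grow at most geometrically in each defining seminorm. The same formula works over every affinoid subdomain, so the statement about sheaves needs no further analysis. The algebra $\Dcap(U)$ and the tools just listed do not appear.

Two ideas are taken from \cite{BB}: viewing both sides of $\theta$ as completions of $N$, and iterating \eqref{bfun} to get a geometric bound. Our Lemma \ref{growth} is a version for modules of \cite[Lemma 4.1]{BB}. For Theorem \ref{introzero} we end, as they do, by exhibiting a lacunary series whose coefficients are too large. However, they first prove that $x^\lambda$ would have to generate $\cM_\lambda(U)$ and then reduce operators to a normal form, and we replace both steps by one inequality for an explicit seminorm. No result of \cite{BB} is assumed.

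Section 2 collects the standard facts we need, and section 3 concerns numbers of positive type. Theorem \ref{intromain} is proved in section 4, and the other two theorems in section 5.

\section{General setup}
We keep the notation of Theorem \ref{intromain}, and fix $\pi\in K$ with $0<|\pi|<1$. The function $f$ is arbitrary: it may be constant or a zero divisor.

\subsection{Differential operators and coadmissibility}
Fix a Banach norm on $A$ and a basis $\partial_1,\dots,\partial_d$ of the vector fields on $X$. The ring $D=\bigoplus_{\alpha\in\mathbb N^d}A\partial^\alpha$ is Noetherian. Its completion for the norm $\max_\alpha|g_\alpha||\pi|^{-n|\alpha|}$ is
\begin{equation*}
D_n=D_n(X)=\Big\{\sum_\alpha g_\alpha\partial^\alpha:\ g_\alpha\in A,\ |g_\alpha||\pi|^{-n|\alpha|}\to0\Big\},
\end{equation*}
and $\wD=\Dcap(X)=\varprojlim D_n$. The same description applies to each affinoid subdomain of $X$. We use the following foundational facts.
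\begin{enumerate}[(F1)]
\item For large $n$, the $D_n$ are Noetherian Banach algebras, and they present $\wD$ as a Fr\'echet--Stein algebra \cite[Theorem 6.4]{AW1}. We consider only such $n$.
\item A finitely generated module over a Noetherian Banach algebra is a Banach module for the quotient topology defined by any finite generating set. Hence module maps from it to any Banach module are continuous \cite[section 2]{ST}.
\item Finitely presented $\wD$-modules are coadmissible. If $E$ is coadmissible, then each $D_n\otimes_{\wD}E$ is finitely generated over $D_n$, and $E=\varprojlim D_n\otimes_{\wD}E$ \cite[section 3]{ST}.
\item A $\Dcap_X$-module $\cE$ is coadmissible if and only if $\cE(X)$ is coadmissible and $\Dcap(Y)\wideparen\otimes_{\wD}\,\cE(X)\to\cE(Y)$ is bijective for each affinoid subdomain $Y$ \cite[Theorem C]{AW1}.
\end{enumerate}
In (F4), $\Dcap(Y)\wideparen\otimes_{\wD}E$ means $\varprojlim D_n(Y)\otimes_{\wD}E$. If $E$ is finitely presented, this is the ordinary tensor product, by (F3) on $Y$. The paper \cite{AW1} assumes that $K$ is discretely valued. We follow \cite{BB} in using these foundations for general $K$ (see also \cite{Ard}), and our own arguments make no use of discreteness.

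\subsection{The two completions}\label{completions}
Choose an integer $s_0\geq1$ larger than all integer roots of the $b_i$. By \eqref{bfun}, $f^{-s-1}m_i\in Df^{-s}m_i$ for $s\geq s_0$. So the elements $f^{-s_0}m_i$ generate $N$ over $D$, and $N$ is finitely presented. By (F3), the module $\wN=\wD\otimes_DN$ is coadmissible, and
\begin{equation*}
\wN=\varprojlim_nN_n,\qquad N_n=D_n\otimes_DN.
\end{equation*}
The affinoids $U_r=\{|f|\geq|\pi|^r\}$, $r\geq0$, form an admissible covering of $U$, so
\begin{equation*}
M:=\cM(U)=\varprojlim_rM_r,\qquad M_r=\cM(U_r)=\frac{A\langle T\rangle}{(fT-\pi^r)}\otimes_AN.
\end{equation*}
By (F2), $N_n$ is a Banach $D_n$-module, and $M_r$ is a Banach module with the quotient topology of
\begin{equation}\label{quot}
A\langle T\rangle^k\to M_r,\qquad(h_i)\mapsto\sum_ih_i\otimes m_i.
\end{equation}
We give $\wN$ and $M$ the inverse limit topologies, which are Hausdorff.

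The image of $N$ is dense in $N_n$, since $D$ is dense in $D_n$. It is dense in $M_r$, since $A[T]$ is dense in $A\langle T\rangle$ and $T^s\otimes m=1\otimes\pi^{rs}f^{-s}m$. Therefore \emph{the image of $N$ is dense in both $\wN$ and $M$}.

We recall how $\wD$ acts on $M$ (cf.\ \cite{AW2}). By the Leibniz rule, each $\partial_l$ is a bounded operator on $M_r$. For large $n$ the operators $\pi^n\partial_l$ have norm at most $1$, so the action of $D$ extends by continuity and makes $M_r$ a Banach $D_n$-module. The map $\theta:\wN\to M$ is $Q\otimes m\mapsto Qm$. Its component in $M_r$ factors through a $D_n$-linear map $N_n\to M_r$, so \emph{$\theta$ is continuous} by (F2).

\section{Numbers of positive type}
\begin{definition}[{\cite[Definition 13.1.1]{Kedlaya}}]
The \textbf{type} of $\lambda\in\overline K$ is the radius of convergence of $\sum_{s\geq0,\,s\neq\lambda}x^s/(\lambda-s)$, namely $\liminf_{s\to\infty}|\lambda-s|^{1/s}$.
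\end{definition}

The following comparison with a factorial is a standard device. It gives the content of \cite[Appendix B]{BB} directly.

\begin{lemma}\label{type}
Let $\lambda\in\overline K$, and let $s_0\geq1$ be an integer with $\lambda\notin\mathbb Z_{\geq s_0}$. Then $\lambda$ has positive type if and only if there is $c>0$ such that
\begin{equation*}
\prod_{t=s_0}^s|\lambda-t|\geq c^s\qquad\text{for all }s\geq s_0.
\end{equation*}
\end{lemma}
\begin{proof}
If $\lambda$ has positive type, there is $0<\gamma\leq1$ with $|\lambda-t|\geq\gamma^t$ for all $t\geq s_0$. Let $u\in\{s_0,\dots,s\}$ minimize $|\lambda-u|$. The ultrametric inequality gives $|\lambda-t|\geq|u-t|$ for $s_0\leq t\leq s$, so
\begin{equation*}
\prod_{t=s_0}^s|\lambda-t|\geq|\lambda-u|\cdot|(u-s_0)!\,(s-u)!|\geq\gamma^s|s!|.
\end{equation*}
Now $|s!|\geq|p|^s$ in residue characteristic $p>0$, and $|s!|=1$ in residue characteristic zero. Conversely, each factor of the product is at most $\max(1,|\lambda|)$, so the stated bound gives $|\lambda-s|\geq(c/\max(1,|\lambda|))^s$.
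\end{proof}

Any $\lambda\in\mathbb Z_{\geq0}$ has positive type, because $|s-\lambda|\geq|s!|$ for $s>\lambda$. Together with the lemma, this shows that our notion of positive type is that of \cite[Definition 3.1]{BB}.

\begin{example}[Le Bras, see {\cite[section 3]{BB}}]
Let $k_1=p$, $k_{i+1}=p^{2k_i}$ and $\lambda=\sum_ip^{k_i}\in\mathbb Q_p$. The $i$th partial sum $s$ is at most $2p^{k_i}$, so $|\lambda-s|^{1/s}\leq|p|^{p^{k_i}/2}$. Thus $\lambda$ has type zero.
\end{example}

\section{Extensions of meromorphic connections}
Assume in this section that all roots of the $b_i$ have positive type. In the two lemmas below, $V$ is a Banach $D_n$-module and $\varphi:N\to V$ is a $D$-linear map.

\begin{lemma}\label{growth}
There is an integer $r\geq0$ such that for every $m\in N$ the sequence $\big(\pi^{rs}\varphi(f^{-s}m)\big)_{s\geq0}$ is bounded.
\end{lemma}
\begin{proof}
Fix $i$ and put $v_s=\varphi(f^{-s}m_i)$, so that $b_i(s)v_{s+1}=P_i(s)v_s$. Let $C\geq1$ bound the operator norms on $V$ of the finitely many coefficients of $P_i$. Integers have absolute value at most $1$, so $|b_i(s)|\,\|v_{s+1}\|\leq C\|v_s\|$. Lemma \ref{type}, applied to each root of $b_i$, then gives $c>0$ with
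\begin{equation*}
\|v_{s+1}\|\leq\frac{C^s\,\|v_{s_0}\|}{\prod_{t=s_0}^s|b_i(t)|}\leq(C/c)^s\,\|v_{s_0}\|\qquad(s\geq s_0).
\end{equation*}
So any large $r$ works for $m_1,\dots,m_k$. It then works for every $m$, since $m$ is a finite $A$-linear combination of elements $f^{-t}m_i$ with $t\geq0$.
\end{proof}

\begin{lemma}\label{sum}
There is a continuous map $M\to V$ whose composite with $N\to M$ is $\varphi$.
\end{lemma}
\begin{proof}
Take $r$ as in Lemma \ref{growth}. For $h=\sum_sa_sT^s\in A\langle T\rangle$ and $m\in N$, the series
\begin{equation*}
\beta(h,m)=\sum_{s\geq0}a_s\,\pi^{rs}\varphi(f^{-s}m)
\end{equation*}
converges in $V$, as $a_s\to0$. The map $\beta$ is $A$-bilinear and is bounded in $h$ for fixed $m$. It satisfies $\beta(fTh,m)=\pi^r\beta(h,m)$, so it induces a map $M_r\to V$ sending $1\otimes m$ to $\varphi(m)$. This map is continuous, because its composite with the quotient map \eqref{quot} is $(h_i)\mapsto\sum_i\beta(h_i,m_i)$. Compose it with the projection $M\to M_r$.
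\end{proof}

\begin{theorem}\label{global}
The map $\theta:\wN\to M$ is an isomorphism.
\end{theorem}
\begin{proof}
Apply Lemma \ref{sum} to the canonical maps $N\to N_n$. The resulting continuous maps $M\to N_n$ are compatible as $n$ varies, since they are compatible on the dense image of $N$. They therefore define a continuous map $\sigma:M\to\wN$. The continuous maps $\sigma\theta$ and $\theta\sigma$ fix the dense images of $N$ pointwise, so both are the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intromain}]
Let $Y=\Sp B$ be an affinoid subdomain of $X$. It is smooth with free tangent sheaf, and
\begin{equation*}
\cN(Y)=B\otimes_AN=\cD(Y)\otimes_DN
\end{equation*}
is a meromorphic connection on $Y$. The images of the $m_i$ generate it over $B[f^{-1}]$ and satisfy \eqref{bfun} with the same polynomials $b_i$. So Theorem \ref{global} applies on $Y$, and the natural map
\begin{equation*}
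\Dcap(Y)\otimes_{\wD}\wN=\Dcap(Y)\otimes_{\cD(Y)}\cN(Y)\longrightarrow\cM(Y\cap U)=(j_*\cM)(Y)
\end{equation*}
is bijective. As $Y$ is arbitrary, $\Dcap_X\otimes_{\cD_X}\cN\to j_*\cM$ is an isomorphism of sheaves. The case $Y=X$ identifies $(j_*\cM)(X)$ with the finitely presented module $\wN$, and the displayed bijections are then the condition for coadmissibility in (F4).
\end{proof}

\section{The modules $\cM_\lambda$ on the punctured unit disk}
Now let $A=K\langle x\rangle$, $f=x$, $\partial=\mathrm d/\mathrm dx$ and $N=A[x^{-1}]x^\lambda$ with $\lambda\in K$, so that $\cM=\cM_\lambda$. The sections over the unit circle $U_0$ form the Banach space $V$ of series
\begin{equation*}
v=\sum_{t\in\mathbb Z}c_t(v)\,x^{\lambda-t},\qquad c_t(v)\in K,\quad c_t(v)\to0\ \text{ as }t\to\pm\infty,
\end{equation*}
with norm $\|v\|=\max_t|c_t(v)|$. The subspace $M_\lambda=\cM_\lambda(U)$ consists of those $v$ with $|c_t(v)|^{1/t}\to0$ as $t\to+\infty$. We have
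\begin{equation}\label{action}
c_t(xv)=c_{t+1}(v),\qquad c_{t+1}(\partial v)=(\lambda-t)\,c_t(v).
\end{equation}
Thus an operator can pass from $x^{\lambda-s}$ to $x^{\lambda-s-1}$ only at the cost of a factor $\lambda-s$. The seminorm in the next proof records this.

\begin{proposition}\label{zero}
If $\lambda$ has type zero, then $M_\lambda$ is not a coadmissible $\wD$-module.
\end{proposition}
\begin{proof}
We have $|\lambda|\leq1$, since otherwise $|\lambda-s|=|\lambda|$ for all integers $s$. So $x$ and $\partial$ act on $V$ with norm at most $1$, and $V$ is a Banach $D_n$-module for every $n$. Fix one $n$. For $s\geq1$, define a continuous ultrametric seminorm on $V$ by
\begin{equation*}
\tau_s(v)=\max\Big(|\lambda-s|\,\|v\|,\ \sup_{t>s}|c_t(v)|\Big).
\end{equation*}
By \eqref{action}, neither $x$ nor $\partial$ increases $\tau_s$. Hence for $Q=\sum q_{ab}x^a\partial^b\in D_n$,
\begin{equation}\label{tau}
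\tau_s(Qv)\leq\max_{a,b}|q_{ab}|\cdot\tau_s(v).
\end{equation}

Suppose that $M_\lambda$ is coadmissible. By (F3), $D_n\otimes_{\wD}M_\lambda$ is generated by finitely many elements $v_1,\dots,v_l$ of $M_\lambda$. Mapping this tensor product to $V$ gives $M_\lambda\subseteq D_nv_1+\dots+D_nv_l$. Put
\begin{equation*}
\epsilon_s=\max\big(|\lambda-s|,\tau_s(v_1),\dots,\tau_s(v_l)\big).
\end{equation*}
By \eqref{tau}, for each $v\in M_\lambda$ there is a constant $C_v$ with
\begin{equation}\label{bound}
|c_{s+1}(v)|\leq\tau_s(v)\leq C_v\,\epsilon_s\qquad\text{for all }s\geq1.
\end{equation}

As $\lambda$ has type zero, $0<|\lambda-s|^{1/s}\to0$ along some infinite set $S$ of positive integers. As $v_i\in M_\lambda$, also $(\sup_{t>s}|c_t(v_i)|)^{1/s}\to0$. Hence $0<\epsilon_s^{1/s}\to0$ along $S$. For $s\in S$, let $a_s$ be an integral power of $\pi$ with $s\epsilon_s\leq|a_s|\leq s\epsilon_s/|\pi|$. Then $v=\sum_{s\in S}a_sx^{\lambda-s-1}$ lies in $M_\lambda$ and violates \eqref{bound}.
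\end{proof}

Theorems \ref{introzero} and \ref{introdisk} are contained in the following statement.

\begin{theorem}
The following conditions on $\lambda\in K$ are equivalent.
\begin{enumerate}[(i)]
\item The type of $\lambda$ is positive.
\item The map $\theta:\wN\to M_\lambda$ is an isomorphism.
\item The $\Dcap_X$-module $j_*\cM_\lambda$ is coadmissible.
\item The $\wD$-module $M_\lambda$ is coadmissible.
\end{enumerate}
\end{theorem}
\begin{proof}
The generator $x^\lambda$ satisfies \eqref{bfun} with $P(s)=-\partial$ and $b(s)=s-\lambda$. So (i) implies (ii) and (iii) by Theorem \ref{intromain}. Each of these implies (iv), by (F3) and (F4) respectively. Finally, (iv) implies (i) by Proposition \ref{zero}.
\end{proof}

\end{document}
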